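\documentclass{amsart}
\usepackage{amssymb}
\def\d{\delta}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cY{\mathcal Y}
\def\bZ{\mathbb Z}
\def\ra{\rightarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[An expansion principle for overconvergence]
{An expansion principle for differential overconvergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium and Saha showed that the basic differential modular forms extend,
after clearing a denominator, to arithmetic jet spaces over a ramified base.
We give a short proof by showing that, on a curve, this property can be read
off from the expansion at a single point. We also obtain their differential
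modular form attached to a newform of level $Np$ from Taylor's formula.
\end{abstract}

\maketitle

\section{Introduction}

This note gives new proofs of the two main theorems of Buium and Saha
\cite{over}, which belong to the theory of arithmetic differential equations
\cite{char,difmod,book}. No result of \cite{over}, and no other result on
overconvergence, is used. The standard facts that we do use are stated where
they are needed. We first fix the terminology, then state the theorems and
compare the argument with earlier ones.

\subsection{Notation and terminology}
Let $p\geq5$ be a prime. Let $R=R_p$ be the completed maximal unramified
extension of $\bZ_p$, with fraction field $K$, residue field $k$ and Frobenius
lift $\phi$. Let $\pi$ be a root of an Eisenstein polynomial over $\bZ_p$. Put
$R_\pi=R[\pi]$ and $K_\pi=K(\pi)$, and extend $\phi$ by $\phi(\pi)=\pi$. The
valuation $v_p$ is normalized by $v_p(p)=1$. A hat denotes $p$-adic
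completion, and $\Lambda\langle y_1,\dots,y_r\rangle$ is the ring of power
series over $\Lambda$ whose coefficients tend to $0$. Tensor products are over
$R$, and $\Lambda_\pi=\Lambda\otimes R_\pi$, $\Lambda_p=\Lambda$.

The symbol $\star$ stands for either $p$ or $\pi$, and
$\d_\star a=(\phi(a)-a^p)/\star$. For a smooth $R$-scheme $X$ we write
$\cO^r_\star(X)$ for the ring of functions on the $r$-th $\star$-jet space of
$X\otimes R_\star$ \cite{char}. Its elements are the
{\it $\d_\star$-functions} $X(R_\star)\ra R_\star$ of order $r$: locally they
are restricted power series in the coordinates and their first $r$ iterates
under $\d_\star$.

\subsection{$\d_\pi$-overconvergence}
There is a natural homomorphism
$$\iota:\cO^r_\pi(X)\ra\cO^r_p(X)\otimes R_\pi ,$$
which restricts a function from $X(R_\pi)$ to $X(R)$. Following \cite{over},
$f\in\cO^r_p(X)$ is {\it $\d_\pi$-overconvergent} if $p^\nu f$ lies in the
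image of $\iota$ for some $\nu\geq0$.

To keep track of denominators, note that $v_p(\pi^n/n)\ra\infty$, and let
$$\lambda=\text{an element of least valuation among the }\pi^n/n,\quad n\geq1.$$
Then $p/\lambda\in R_\pi$. If $v_p(\pi)\geq\frac1{p-1}$ we take $\lambda=\pi$,
which is allowed because $n-1\geq(p-1)v_p(n)$.

\subsection{Main results}
Fix $N>4$ prime to $p$ and an affine open set $X$ of the modular curve
$X_1(N)$ over $R$. We write $E$ for the $\d_p$-Fourier expansion. The
$\d_p$-modular forms named below are recalled in Sections 3 and 5.

\begin{theorem}\label{one}
Let $f=\sum a_nq^n$ be a normalized newform of weight $2$ on $\Gamma_0(Np)$
over $\bZ$ with $a_p=1$, and let $X$ be disjoint from the supersingular locus.
There is a $\d_p$-modular form $f^\sharp_p$ on $X$, of order $1$ and weight
$0$, which is $\d_\pi$-overconvergent for every $\pi$ and satisfies
$$E(f^\sharp_p)\equiv\sum_{(n,p)=1}\frac{a_n}{n}q^n
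-\Big(\sum_{n\geq1}a_nq^{np}\Big)\frac{\d_pq}{q^p}\pmod p.$$
\end{theorem}

\begin{theorem}\label{two}
For every $\pi$, the forms $f^\partial_p,f_{\partial,p},f^1_p,f^2_p,\dots$ are
$\d_\pi$-overconvergent. So is the form $f^\sharp_p$ attached to any
normalized newform of weight $2$ on $\Gamma_0(N)$ over $\bZ$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{over}, where it is assumed that
$\pi=1-\zeta_p$ and that $v_p(\pi)\geq\frac1{p-1}$ respectively. Cf.\
Proposition \ref{Np}, Theorem \ref{basic} and Corollary \ref{sharp} below. The
table gives, for each form, a factor that carries it into the image of
$\iota$. For $\lambda=\pi$ this recovers the factor $p/\pi$ of \cite{over},
and for $f^\partial_p$ and $f_{\partial,p}$ it removes that factor.

\medskip
\begin{center}
\begin{tabular}{|l|c|l|c|}\hline
form & weight & $X$ avoids & factor\\ \hline
$f^r_p$ & $-1-\phi^r$ & cusps & $p/\lambda$\\
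$f^\partial_p$, $f_{\partial,p}$ & $\phi-1$, $1-\phi$ & cusps, supersingular points & $1$\\
$f^\sharp_p$, level $N$ & $0$ & (no condition) & $p/\lambda$\\
$f^\sharp_p$, level $Np$ & $0$ & supersingular points & $p/\lambda$\\ \hline
\end{tabular}
\end{center}
\medskip

\subsection{Method and earlier work}
Buium and Saha prove Theorem \ref{two} by rebuilding each form over $R_\pi$.
This takes $\pi$-jets of formal groups, compatible sections of jet
projections, \v Cech cocycles and conjugate derivations. The bound on the
ramification in that theorem was removed by Buium and Miller \cite{BM}, who
also treat abelian schemes and Siegel forms. See \cite{BM2} for several
Frobenius lifts, and \cite[\S3]{DS} for a rigid analytic approach to
$\d$-characters.

It is remarked in \cite{over} that an overconvergent form has an
overconvergent expansion, and that the overconvergence of the known expansions
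is easy to see directly. Our main point is the converse of the first remark:
{\it a function on a curve is $\d_\pi$-overconvergent as soon as its expansion
at one point is} (Theorem \ref{principle}). Theorem \ref{two} then comes down
to the series $1$, to $\log(1+\pi u)$, and to the logarithm of a formal group.
We have not found this converse in the literature. It refines Buium's
$\d$-expansion principle (\cite[Proposition 4.43]{book}, \cite[\S2]{igusa}).
The change of variables in Lemma \ref{change} appears in \cite[\S2]{over}, and
we reprove it.

The proof of Theorem \ref{one} in \cite{over} goes through a model of
$X_1(Np)$ over $\bZ[1/N,\zeta_p]$, a lifted Igusa curve, a N\'eron model,
Tate uniformization and a trace. We write the same form down by a formula. The
formula is a ``tiny integral'', as in Coleman's theory \cite{Coleman}, between
two lifts of Frobenius.

\subsection{Plan of the paper}
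Section 2 proves the expansion principle and records Taylor's formula.
Section 3 collects the known facts on modular forms that we need. Theorem
\ref{one} is proved in Section 4 and Theorem \ref{two} in Section 5.

\section{$\d_\pi$-overconvergence and expansions at a point}

\subsection{Jet spaces in a coordinate}
We use the following basic properties of jet spaces \cite[\S1]{char}. The
$\cO^r_\star$ are sheaves, functorial in $X$, whose sections over an open set
depend only on its special fiber. They carry Frobenius lifts
$\phi:\cO^r_\star\ra\cO^{r+1}_\star$ and are universal for these. The map
$\iota$ is the natural extension of the identity in order $0$ that commutes
with $\phi$. If $U$ is affine, $t:U\ra\mathbb A^1$ is \'etale and
$A=\widehat{\cO(U)}$, then
\begin{equation}\label{local}
\cO^r_\star(U)=A_\star\langle\d_\star t,\dots,\d_\star^rt\rangle .
\end{equation}

Define polynomials $Q_i\in R_\pi[y_1,\dots,y_i]$ by $Q_1=(p/\pi)y_1$ and
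$Q_{i+1}=(\phi(Q_i)-Q_i^p)/\pi$, where $\phi(y_j)=y_j^p+py_{j+1}$. Since
$\iota$ commutes with $\phi$,
$$\iota(\d_\pi^it)=Q_i(\d_pt,\dots,\d_p^it).$$
By induction, $Q_i$ has no constant term and $Q_i-(p/\pi)^iy_i$ involves only
$y_1,\dots,y_{i-1}$. Hence the system $z_i=Q_i(y)$, $1\leq i\leq r$, can be
solved as $y=H(z)$, where the $H_i$ are polynomials over $K_\pi$ without
constant term.

\begin{lemma}\label{change}
Let $\Lambda$ be a $p$-adically complete flat $R$-algebra. The substitution
$z=Q(y)$ is an injection
$\Lambda_\pi\langle z\rangle\ra\Lambda_\pi\langle y\rangle$. A series
$f\in\Lambda\langle y\rangle\otimes K_\pi$ lies in its image if and only if
the coefficients of
$$f(H(z))=\sum_\alpha b_\alpha z^\alpha\in(\Lambda\otimes K_\pi)[[z]]$$
lie in $\Lambda_\pi$ and tend to $0$.
\end{lemma}

{\it Proof}. The substitutions $z=Q(y)$ and $y=H(z)$ have no constant terms.
So they define mutually inverse isomorphisms between the formal power series
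rings $(\Lambda\otimes K_\pi)[[z]]$ and $(\Lambda\otimes K_\pi)[[y]]$. The map
in the statement is a restriction of the first one. \qed

\medskip

In particular, on a smooth curve $\iota$ is injective, and we regard
$\cO^r_\pi$ as a subsheaf of $\cO^r_p\otimes K_\pi$.

\subsection{Expansions}
Let $C$ be a smooth projective curve over $R$ with connected special fiber
$\overline C$. Let $P\in C(R)$, and let $q$ be a formal parameter at $P$. Put
$$B=\widehat{R((q))},\qquad
B^r_\star=B_\star\langle\d_\star q,\dots,\d^r_\star q\rangle ,$$
with the Frobenius lifts given by
$\phi(\d^i_\star q)=(\d^i_\star q)^p+\star\,\d^{i+1}_\star q$. By Lemma
\ref{change} we have an inclusion $B^r_\pi\subset B^r_p\otimes K_\pi$, and it
commutes with $\phi$. If $t\in qR[[q]]^\times$ is another parameter, then
\begin{equation}\label{param}
B^r_\star=B_\star\langle\d_\star t,\dots,\d^r_\star t\rangle .
\end{equation}
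Indeed, the substitutions $t=t(q)$ and $q=q(t)$ extend to homomorphisms that
commute with $\phi$, hence with $\d_\star$, and these are inverse to each
other.

Let $X\subset C$ be open with non-empty special fiber; it need not contain
$P$. The ring $B$ is local, and $\operatorname{Spec}B\ra C$ sends its closed
point to the generic point of $\overline C$. So this map factors through $X$.
By universality we obtain {\it expansion maps}
$$E:\cO^r_\star(X)\ra B^r_\star ,$$
which commute with $\phi$, with $\iota$ and with restriction to smaller open
sets. If $X$ is affine and $A=\widehat{\cO(X)}$, then $A/pA\ra B/pB=k((q))$ is
injective, because $\overline C$ is integral. Therefore
\begin{equation}\label{isom}
b\in\pi^nA_\pi\iff E(b)\in\pi^nB_\pi
\qquad(b\in A\otimes K_\pi,\ n\in\bZ).
\end{equation}

A {\it chart} is an affine open set $W\subset C$ containing $P$, together with
an \'etale map $t:W\ra\mathbb A^1$ such that $t(P)=0$. Then $E(t)$ is a
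parameter, which we also denote by $t$. Every closed point of $\overline C$
lies in a chart, and the chart can be taken inside any open set containing
that point and $P$. To see this, take an affine neighborhood of both. By the
Chinese remainder theorem, choose a function whose reduction has non-zero
differential at both. Subtract its value at $P$, and shrink the neighborhood.

\subsection{The expansion principle}

\begin{theorem}\label{principle}
The map $E$ is injective on $\cO^r_p(X)$, and for
$f\in\cO^r_p(X)\otimes K_\pi$ we have
$$f\in\cO^r_\pi(X)\iff E(f)\in B^r_\pi .$$
\end{theorem}

{\it Proof}. The assertions are local on the special fiber of $X$. So we may
assume that $X$ is affine and contained in a chart $(W,t)$. Put
$A=\widehat{\cO(X)}$, $y_i=\d_p^it$ and $z_i=\d_\pi^it$. By (\ref{local}) and
(\ref{param}), $E$ is the map $A\langle y\rangle\ra B\langle y\rangle$ that
expands each coefficient. It is injective by (\ref{isom}).

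Write $f(H(z))=\sum b_\alpha z^\alpha$. Each $b_\alpha$ is a finite
$K_\pi$-linear combination of coefficients of $f$, with scalars depending only
on $H$. Hence $E(f)(H(z))=\sum E(b_\alpha)z^\alpha$. By (\ref{isom}), the
$b_\alpha$ are integral and tend to $0$ exactly when the $E(b_\alpha)$ are
integral and tend to $0$. Now apply Lemma \ref{change} to $\Lambda=A$ and to
$\Lambda=B$. \qed

\subsection{Taylor's formula}
Let $\sigma$ act on $K[[q]]$ and on $B$ by
$\sum c_nq^n\mapsto\sum\phi(c_n)q^{np}$. For $G=\sum c_nq^n\in K[[q]]$ we also
have the series
$$\phi^i(G)=\sum\phi^i(c_n)\,\phi^i(q)^n\in K[[q,\d_pq,\dots,\d_p^iq]].$$
It specializes to $\sigma^i(G)$ when $\d_pq=\dots=\d_p^iq=0$.

\begin{lemma}\label{taylor}
Let $t$ be a parameter, let $D=d/dt$, and let $G\in K[[q]]$ satisfy
$DG\in R[[q]]$. Then $G_n:=D^nG/(n-1)!$ lies in $R[[q]]$ for all $n\geq1$, and
\begin{equation}\label{tf}
\phi^i(G)-\sigma^i(G)=\sum_{n\geq1}\sigma^i(G_n)\,
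\frac{(\phi^i(t)-\sigma^i(t))^n}{n}.
\end{equation}
This series belongs to $\lambda B^i_\pi$.
\end{lemma}

{\it Proof}. The operator $D^{n-1}/(n-1)!$ preserves $R[[t]]=R[[q]]$, which
gives the first claim. View $G$ as a series in $t$ and apply $\phi^i$ to its
coefficients. Then $\phi^i(G)$ and $\sigma^i(G)$ are the values of the
resulting series at $\phi^i(t)$ and at $\sigma^i(t)$, so (\ref{tf}) is
Taylor's formula. For the last claim take $t=q$. We have
$\phi^i(q)-q^{p^i}\in\pi R_\pi[q,\d_\pi q,\dots,\d_\pi^iq]$, so the $n$-th
term lies in $(\pi^n/n)B^i_\pi$. \qed

\section{Review of modular forms}

Here $C=X_1(N)$, $P$ is the cusp $\infty$, and $q$ is the parameter of the
Tate curve. Let $L$ be the line bundle whose $\kappa$-th power has the modular
forms of weight $\kappa$ as its sections \cite{Gross}. Everything in this
section is known, predates \cite{over}, and takes place over the unramified
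ring $R$.

\subsection{$\d$-modular forms}
Let $V\ra X$ be the $\mathbb G_m$-torsor attached to $L$. A local basis $x$ of
$L$ is an invertible function on $V$, with Fourier expansion
$E(x)\in B^\times$. For $w=\sum_{i\leq r}w_i\phi^i\in\bZ[\phi]$ put
$x^w=\prod\phi^i(x)^{w_i}$. The module $M^r_\star(w)$ of
{\it $\d_\star$-modular forms} of order $r$ and weight $w$ consists of the
elements of $\cO^r_\star(V)$ that are locally of the form $f_x\,x^w$, with
$f_x$ a section of $\cO^r_\star$ on $X$. The {\it $\d_\star$-Fourier
expansion} of such a form is $E(f_x)E(x)^w$. Note that
$M^r_\star(0)=\cO^r_\star(X)$.

\subsection{The basic forms}\label{forms}
If $X$ avoids the cusps, one has the forms $f^r_p\in M^r_p(-1-\phi^r)$,
$r\geq1$. If $X$ also avoids the supersingular locus, one has the form
$f^\partial_p\in M^1_p(\phi-1)$ and its inverse
$f_{\partial,p}\in M^1_p(1-\phi)$. A form of given weight is determined by its
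expansion, and the expansions are all we need to know about these forms. With
$\Psi=\frac1p\log(\phi(q)/q^p)$ they are
\begin{equation}\label{known}
E(f^\partial_p)=E(f_{\partial,p})=1,\qquad
E(f^r_p)=c_r\sum_{i=0}^{r-1}p^i\phi^{r-1-i}(\Psi),
\end{equation}
where $c_r\in R$ is a normalizing constant. For the first formula see
\cite{Barcau} and \cite[p.~269]{book}. For the second see \cite{difmod} when
$r=1$ and \cite[\S6]{eigen} in general. The latter uses the crystalline
definition of $f^r_p$, which agrees up to normalization with the definition by
jet spaces \cite[Proposition 8.86]{book}.

\subsection{$p$-adic modular forms}\label{padic}
Let $\cY$ be the ordinary locus of $\widehat{X_1(N)}$, cusps included. It is
the locus where the Eisenstein series $E_{p-1}$ is invertible. Sections of
$L^\kappa$ over $\cY$ are the $p$-adic modular forms of weight $\kappa$. We
use three classical facts; \cite{Gouvea} is a general reference in level
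$\Gamma_1(N)$.

\medskip
(a) The quotient by the canonical subgroup defines a lift of Frobenius on
$\cY$, hence on each of its open sets. It acts on expansions as $\sigma$, and
we denote it by $\sigma$ too \cite[Chapter 3]{Katz}.

(b) A cusp form $f$ of weight $2$ on $\Gamma_0(Np)$ with coefficients in $\bZ$
is a $p$-adic cusp form of weight $2$ and level $N$, with the same expansion
\cite[Theorem 3.2]{Katz}. By the Kodaira--Spencer isomorphism, $f(q)\,dq/q$ is
therefore the expansion of a regular $1$-form $\omega$ on $\cY$.

(c) The operator $\theta=q\,d/dq$ sends $p$-adic modular forms of weight
$\kappa$ to $p$-adic modular forms of weight $\kappa+2$ (\cite[\S2.1]{Serre},
\cite[Chapter I]{Gouvea}).
\medskip

As in \cite{Serre}, it follows that for $f=\sum a_nq^n$ as in (b) there is
$g\in\cO(\cY)$ with
\begin{equation}\label{g}
E(g)=\sum_{(n,p)=1}\frac{a_n}{n}q^n .
\end{equation}
Indeed, $\theta^{(p-1)p^m-1}f/E_{p-1}^{2p^m}$ has weight $0$, and its
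expansion is congruent to this series modulo $p^{m+1}$. By (\ref{isom}) these
functions converge as $m\ra\infty$.

\section{The $\d_p$-modular form attached to a newform of level $Np$}

Let $f$ and $X$ be as in Theorem \ref{one}, and put
$F=\sum_{n\geq1}\frac{a_n}{n}q^n$. Since $a_{np}=a_pa_n=a_n$, formula
(\ref{g}) reads
\begin{equation}\label{gF}
E(g)=F-\tfrac1p\sigma(F).
\end{equation}
We shall use Taylor's formula to replace $\sigma$ by $\phi$ in this identity.

\begin{proposition}\label{Np}
There is a unique $h\in\cO^1_p(X)$ with $E(h)=F-\frac1p\phi(F)$. Moreover
$\frac p\lambda h\in\cO^1_\pi(X)$, and
\begin{equation}\label{cong}
E(h)\equiv\sum_{(n,p)=1}\frac{a_n}{n}q^n
-\Big(\sum_{n\geq1}a_nq^{np}\Big)\frac{\d_pq}{q^p}\pmod p.
\end{equation}
\end{proposition}

{\it Proof}. Cover $\cY$ by charts $(W,t)$ that avoid the supersingular locus.
On such a chart put $A=\widehat{\cO(W)}$ and $D=d/dt$, and write
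$\omega=u\,dt$ with $u\in A$. Then $E(u)=DF$. The element
$u_n=D^{n-1}u/(n-1)!$ has expansion $D^nF/(n-1)!\in R[[q]]$, so it lies in $A$
by (\ref{isom}). Define
$$h_W=g-\frac1p\sum_{n\geq1}\sigma(u_n)\frac{(\phi(t)-\sigma(t))^n}{n}.$$
Both $\phi$ and $\sigma$ lift Frobenius, so $\phi(t)-\sigma(t)\in pA[\d_pt]$.
The numbers $p^{n-1}/n$ are $p$-integral and tend to $0$. Hence
$h_W\in\cO^1_p(W)$. By (\ref{tf}) and (\ref{gF}),
$$E(h_W)=E(g)-\tfrac1p\big(\phi(F)-\sigma(F)\big)=F-\tfrac1p\phi(F).$$
This does not depend on the chart. Since $E$ is injective, the $h_W$ glue, and
their restriction $h$ to $X$ is the only function with this expansion.

By Lemma \ref{taylor}, $\frac p\lambda E(h)\in B^1_\pi$. So
$\frac p\lambda h\in\cO^1_\pi(X)$ by Theorem \ref{principle}. Finally, apply
(\ref{tf}) with $t=q$, so that $\phi(t)-\sigma(t)=p\,\d_pq$. As
$p^{n-1}/n\in p\bZ_p$ for $n\geq2$, we get
$E(h)\equiv E(g)-\sigma(dF/dq)\,\d_pq$ modulo $p$. This is (\ref{cong}). \qed

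\medskip

Theorem \ref{one} follows on taking $f^\sharp_p=(1-p)h$. The factor $1-p$ is
only a normalization. With it, the expansion is $\frac{p-1}{p}(\phi-p)F$, so
that $f^\sharp_p$ is exactly the form constructed in \cite[\S4]{over}.

\section{$\d_\pi$-overconvergence of the basic forms}

\subsection{The forms $f^r_p$, $f^\partial_p$, $f_{\partial,p}$}

\begin{corollary}\label{weights}
A form $f\in M^r_p(w)\otimes K_\pi$ comes from $M^r_\pi(w)$ if and only if
$E(f)\in B^r_\pi$.
\end{corollary}

{\it Proof}. Locally $f=f_x\,x^w$. Since $E(x)\in B^\times$, the series
$E(x)^w$ is a unit of $B^r_\pi$. So $E(f)\in B^r_\pi$ if and only if
$E(f_x)\in B^r_\pi$. By Theorem \ref{principle} this holds if and only if
$f_x$ is a section of $\cO^r_\pi$. These sections satisfy the transition
relations in $\cO^r_\pi$, because $\iota$ is injective. \qed

\begin{theorem}\label{basic}
The forms $f^\partial_p$, $f_{\partial,p}$ and $\frac p\lambda f^r_p$ come
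from $M^1_\pi(\phi-1)$, $M^1_\pi(1-\phi)$ and $M^r_\pi(-1-\phi^r)$
respectively.
\end{theorem}

{\it Proof}. We apply Corollary \ref{weights} to the expansions (\ref{known}).
The first two are equal to $1$. For the third, write
$\phi^r(q)/q^{p^r}=1+\pi u$ with $u\in B^r_\pi$. The sum in (\ref{known})
telescopes, and gives
$$p\,E(f^r_p)=c_r\log\frac{\phi^r(q)}{q^{p^r}}
=c_r\sum_{n\geq1}(-1)^{n-1}\frac{\pi^n}{n}u^n\in\lambda B^r_\pi .$$
\qed

\subsection{$\d_p$-characters of elliptic curves}
Now let $C=\cA$ be an elliptic curve over $R$, let $P$ be the origin, and let
$q$ be a parameter at $P$. Let $\ell=q+\cdots\in K[[q]]$ be the logarithm of
the formal group, so that $d\ell/dq\in R[[q]]$. A {\it $\d_p$-character} of
order $r$ is an element $\psi\in\cO^r_p(\cA)$ that is a homomorphism from the
jet space to the additive group.

The {\it canonical} $\d_p$-character $\psi_p$ \cite[Definition 7.24]{book} has
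order $1$ if $\cA$ has a lift of Frobenius, and order $2$ otherwise. It is
constructed by extending from the kernel of the projection to
$\widehat{\cA}$, that is, from the locus $q=0$, the function
\begin{equation}\label{can}
\tfrac1p\phi(\ell)\big|_{q=0}\qquad\text{or}\qquad
\tfrac1p\big(\phi^2(\ell)-\mu\,\phi(\ell)\big)\big|_{q=0}
\end{equation}
respectively, for a suitable $\mu\in R$.

\begin{theorem}\label{psi}
Every $\d_p$-character $\psi$ of $\cA$ is $\d_\pi$-overconvergent. For the
canonical one, $\frac p\lambda\psi_p\in\cO^r_\pi(\cA)$.
\end{theorem}

{\it Proof}. The first step is the familiar description of characters near the
origin; cf.\ \cite{char}. The series $\phi^i(\ell)$ has linear part
$p^i\d_p^iq$. So $\ell,\phi(\ell),\dots,\phi^r(\ell)$ are formal coordinates
on $K[[q,\d_pq,\dots,\d_p^rq]]$. In these coordinates the group law of the jet
space is addition. An additive power series in characteristic $0$ is linear,
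so
$$E(\psi)=\sum_{i=0}^r\gamma_i\phi^i(\ell)
=\sum_{i=0}^r\gamma_i\sigma^i(\ell)
+\sum_{i=1}^r\gamma_i\big(\phi^i(\ell)-\sigma^i(\ell)\big)$$
for some $\gamma_i\in K$. The first sum on the right is the value of $E(\psi)$
at $\d_pq=\dots=\d_p^rq=0$. It lies in $R[[q]]$, because $\psi$ is regular at
$P$. By Lemma \ref{taylor}, the $i$-th term of the second sum lies in
$\gamma_i\lambda B^r_\pi$. Thus $p^\nu E(\psi)\in B^r_\pi$ for some $\nu$.

For $\psi=\psi_p$, comparing linear terms with (\ref{can}) gives
$p\gamma_i\in R$ for $i\geq1$. Hence $\frac p\lambda E(\psi_p)\in B^r_\pi$.
Both assertions now follow from Theorem \ref{principle}. \qed

\subsection{The forms $f^\sharp_p$ in level $N$}
Let $f$ be a normalized newform of weight $2$ on $\Gamma_0(N)$ over $\bZ$, and
let $\Phi:X_1(N)\ra\cA$ be the associated modular parametrization over $R$. By
definition \cite{eigen}, $f^\sharp_p$ is the restriction of $\Phi^*\psi_p$ to
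$X$, which may be any affine open set. Since $\Phi^*$ commutes with $\iota$,
Theorem \ref{psi} gives:

\begin{corollary}\label{sharp}
We have $\frac p\lambda f^\sharp_p\in\cO^r_\pi(X)$, where $r\in\{1,2\}$ is the
order of $\psi_p$.
\end{corollary}

Theorem \ref{basic} and Corollary \ref{sharp} together prove Theorem
\ref{two}.

\end{document}
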